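\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{{\rm Var}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{\bf Quantitative Breuer-Major Theorems\\ without Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be the centered and normalized partial sum of $f(X_k)$, where $X$ is a
stationary Gaussian sequence in $\R^d$ and $f$ is square-integrable. Nourdin,
Peccati and Podolskij bounded the distance from $S_n$ to its normal limit by
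means of five explicit error terms. We give a short, self-contained proof of
their theorem, based on finite-dimensional integration by parts, the Leibniz
rule and the Cauchy-Schwarz inequality. One operator norm estimate replaces the
whole analysis of contractions. The proof also shows that two of the five terms
can be deleted without increasing any constant, and it gives bounds in which the
dimension $d$ does not appear.
\end{abstract}

\section{Introduction}

Let $X=(X_k)_{k\in\Z}$ be a centered stationary Gaussian sequence with values in
$\R^d$, and denote by $r(j)=\E[X_1X_{1+j}^\top]$ its covariance matrices, with
entries $r^{(i,l)}(j)$. Given a measurable $f:\R^d\to\R$ with
$\E[f^2(X_1)]<\infty$, put
\[
S_n=\frac1{\sqrt n}\sum_{k=1}^n\{f(X_k)-\E[f(X_k)]\},\qquad n\geq1.
\]
The {\sl Hermite rank} of $f$ is the least degree of a polynomial $P$ for which
$f(X_1)$ and $P(X_1)$ are correlated. The next result is due to Breuer and Major
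\cite{BM} for $d=1$, and to Arcones \cite{AR} in general.

\begin{theo}[Breuer-Major theorem]\label{BMth}
Suppose that $f$ has Hermite rank $q\geq1$ and that
\begin{equation}\label{sum}
\sum_{j\in\Z}|r^{(i,l)}(j)|^q<\infty,\qquad 1\leq i,l\leq d.
\end{equation}
Then the series $\sigma^2=\sum_{j\in\Z}{\rm Cov}[f(X_1),f(X_{1+j})]$ converges,
and $S_n$ tends in law to $S\sim N(0,\sigma^2)$.
\end{theo}

Under the same hypotheses, Nourdin, Peccati and Podolskij
\cite[Theorem 2.2]{NPP} obtained explicit bounds on $|\E[h(S_n)]-\E[h(S)]|$ when
$h$ is twice differentiable, Lipschitz, or the indicator of a half-line.
Following \cite{NP1}, they reduce the problem to the variance of a certain random
variable $T$, which they expand by the product formula for multiple integrals.
This produces contractions of three kinds: of a kernel with itself, partial
contractions of kernels of different orders, and complete contractions of one
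kernel into another. Each kind has its own error term, and is controlled through
sums of products of four covariances.

As far as we know, later proofs for general $f$ and $q$ keep this architecture.
Bardet and Surgailis \cite{BS} adapt it to non-stationary arrays, and the
standard modern proof of Theorem \ref{BMth}, in \cite[Chapter 7]{NPbook}, also
goes through contractions. Under further assumptions on $f$, sharper rates are
available for $d=1$: see \cite{KN,NNP,NPY}, and especially Fissler and Th\"ale
\cite{FT} and Es-Sebaiy \cite{ES}, who improve the treatment of the mixed
contractions by estimating them directly.

Our purpose is to prove the theorem of \cite{NPP} without expanding $T$. The
$m$th Hermite component of $S_n$ is a polynomial in finitely many independent
Gaussian variables, so its $m$th derivative is a constant tensor. We make two
observations about this tensor.
\begin{itemize}
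\item[(i)] The variance of $T$ is controlled by the operator norms of the
matrices obtained by splitting the indices of the tensor into two groups. This
follows from integration by parts and the Leibniz rule, in one computation
covering all pairs of orders (Lemma \ref{key}).
\item[(ii)] These operator norms are bounded by a Bessel-type inequality, which
involves only row sums of powers of the covariance (Lemma \ref{flat}).
\end{itemize}
Multiple integrals, contractions and fourfold sums thus disappear, together with
the two error terms that \cite{NPP} devotes to mixed contractions. We also need
neither Stein's equation nor a separate treatment of small lags.

Several ingredients are borrowed. The variable $T$ is the finite-dimensional
form of $\langle DF,-DL^{-1}F\rangle$ from \cite{NP1}. The truncation and the
interpolation are those of \cite{NPP}. Viewing a chaos only as an eigenspace is
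the approach of Ledoux \cite{Le} and of \cite{ACP}. The Leibniz rule is a known
route to product formulae \cite{Us,DP}, and identity (\ref{leib}) below can be
read as a dual form of one. Operator norms of this type occur in Lata\l a's
moment estimates \cite{La}, and the Bessel-type inequality is an instance of
Schur's test. The covariance bound (\ref{cov}) is a variant of
\cite[Lemma 1]{AR}, and operator norms of correlations are used in the
Breuer-Major setting in \cite{DZ}. Our contribution is to combine (i) and (ii).

Section \ref{main} states the bounds and derives those of \cite{NPP} from them.
Section \ref{tools} develops the tools, and Section \ref{proofs} applies them
to $S_n$.

\section{Statement of the main results}\label{main}

From now on the hypotheses of Theorem \ref{BMth} are in force. As in \cite{NPP},
we normalize so that $\E[f(X_1)]=0$ and $X_1\sim N_d(0,I_d)$. The Hermite
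expansion of $f$ then reads $f=\sum_{m\geq q}f_m$, where $f_m$ is a linear
combination of products $\prod_iH_{\alpha_i}(x_i)$ of Hermite polynomials with
$\sum_i\alpha_i=m$. We write
\[
V_m=\E[f_m^2(X_1)],\qquad V=\E[f^2(X_1)]=\sum_{m\geq q}V_m,\qquad
\sigma_m^2=\sum_{j\in\Z}\E[f_m(X_1)f_m(X_{1+j})].
\]

\noindent{\bf Notation.} Let $\rho(j)$ be the operator norm of $r(j)$. One has
$\rho(-j)=\rho(j)\leq1$. For $1\leq l\leq m-1$, set
\begin{gather*}
R=\sum_{j\in\Z}\rho(j)^q,\qquad R_{n,l}=\sum_{|j|\leq n}\rho(j)^l,\qquad
\varepsilon_{n,m,l}=\sqrt{\frac{R_{n,l}\,R_{n,m-l}}{n}},\\
c_{m,l}=\binom{m-1}{l-1}\binom{2m-2l}{m-l}^{1/2}.
\end{gather*}
By (\ref{sum}), $R$ is finite. Our two error terms are defined, for $N\geq q$, by
\begin{align}
\tau_N&=\Big(R\sum_{m>N}V_m\Big)^{1/2},\label{tau}\\
B_{n,N}&=V\sum_{j\in\Z}\rho(j)^q\min\Big(1,\frac{|j|}n\Big)
+V\sqrt{2R}\,\sum_{m=q}^N\sum_{l=1}^{m-1}c_{m,l}\,\varepsilon_{n,m,l}.\label{B}
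\end{align}

\begin{theo}[Quantitative Breuer-Major theorem]\label{mainth}
One has $0\leq\sigma_m^2\leq RV_m$ and $\sigma^2=\sum_{m\geq q}\sigma_m^2<\infty$.
The following estimates hold for all $n\geq1$.

\smallskip\noindent{\bf (1)} If $h\in C^2(\R)$ and $h''$ is bounded, then
\[
|\E[h(S_n)]-\E[h(S)]|\leq\|h''\|_\infty\inf_{N\geq q}
\Big\{2\sqrt{RV}\,\tau_N+\frac12B_{n,N}\Big\}.
\]
{\bf (2)} If $\sigma>0$ and $h$ is Lipschitz, then
\[
|\E[h(S_n)]-\E[h(S)]|\leq\|h'\|_\infty D_n,\qquad\text{where}\quad
D_n=\inf_{N\geq q}\Big\{\tau_N+\frac{\tau_N^2+B_{n,N}}{\sigma}\Big\}.
\]
{\bf (3)} If $\sigma>0$ and $z\in\R$, then
$|\PP(S_n\leq z)-\PP(S\leq z)|\leq2\sqrt{D_n/\sigma}$.
\end{theo}

We now compare this with \cite{NPP}. That paper uses
$\theta(j)=\max_{i,l}|r^{(i,l)}(j)|$, the sum $\theta=\sum_j\theta(j)^q$, the
least $K\in\mathbb N$ such that $\theta(j)\leq1/d$ for $|j|\geq K$, and
\begin{align*}
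\gamma_{n,m,l}&=\Big(\frac{2\theta}n\sum_{|j|\leq n}\theta(j)^l
\sum_{|j|\leq n}\theta(j)^{m-l}\Big)^{1/2},\\
A_{1,n}&=\frac V2\Big[\frac{2K^2}n
+d^q\sum_{j\in\Z}\theta(j)^q\min\Big(1,\frac{|j|}n\Big)\Big],\\
A_{2,N}&=2(2K+d^q\theta)\Big(V\sum_{m>N}V_m\Big)^{1/2},\\
A_{3,n,N}&=\frac V2\sum_{m=q}^N\frac{d^m}{m\,m!}\sum_{l=1}^{m-1}
l\,l!\binom ml^2\sqrt{(2m-2l)!}\;\gamma_{n,m,l}.
\end{align*}
It has two more terms, $A_{4,n,N}$ and $A_{5,n,N}$, which are sums over
$q\leq p<s\leq N$. The first is a positive linear combination of the numbers
$\gamma_{n,s,s-p}^{1/2}$. The second is a positive linear combination of the
numbers $\gamma_{n,s,s-l}$ and $\gamma_{n,p,p-l}$, $1\leq l<p$. All these
quantities are finite, since (\ref{sum}) gives $\theta<\infty$, hence
$\theta(j)\to0$ and $K<\infty$.

\begin{cor}[The bounds of Nourdin, Peccati and Podolskij]\label{NPPcor}
For all $n\geq1$, the left-hand sides in parts {\rm(1), (2), (3)} of Theorem
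\ref{mainth} are at most
\[
\|h''\|_\infty\Big(A_{1,n}+\inf_{N\geq q}\{A_{2,N}+A_{3,n,N}\}\Big),\qquad
\frac{\|h'\|_\infty}2\,\mathcal A_n,\qquad\sqrt{\frac{2\mathcal A_n}\sigma},
\]
respectively, where
\[
\mathcal A_n=\inf_{N\geq q}\Big\{A_{2,N}\Big[\frac1\sigma
+\frac1{\sqrt{(2K+d^q\theta)V}}\Big]+4\,\frac{A_{1,n}+A_{3,n,N}}{\sigma}\Big\}.
\]
\end{cor}
{\it Proof.} We have $\rho(j)\leq d\,\theta(j)$. Hence $R\leq d^q\theta$ and
$\sqrt{2R}\,\varepsilon_{n,m,l}\leq d^m\gamma_{n,m,l}$ for $m\geq q$. Since
$c_{m,l}=\frac{l\,l!}{m\,m!}\binom ml^2\sqrt{(2m-2l)!}$, this gives
$B_{n,N}\leq2(A_{1,n}+A_{3,n,N})$. Moreover,
\[
2\tau_N^2\leq2\sqrt{RV}\,\tau_N\leq A_{2,N}\qquad\text{and}\qquad
2\tau_N\leq\frac{A_{2,N}}{\sqrt{(2K+d^q\theta)V}}.
\]
Substitute these inequalities in Theorem \ref{mainth}. \qed

\medskip
Theorem 2.2 of \cite{NPP} follows by weakening Corollary \ref{NPPcor} in three
ways. One adds $A_{4,n,N}+A_{5,n,N}$ to $A_{3,n,N}$, one replaces the last
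denominator $\sigma$ in $\mathcal A_n$ by the smaller number
$(\sum_{m=q}^N\sigma_m^2)^{1/2}$, and one restricts to $n>K$. Here we read that
theorem with two misprints corrected, as explained in Remark \ref{misprints}.

\begin{cor}[Convergence]\label{conv}
The bounds of Theorem \ref{mainth} tend to zero as $n\to\infty$. In particular
Theorem \ref{BMth} holds, and for $\sigma>0$ the convergence takes place in the
Wasserstein and Kolmogorov distances.
\end{cor}
{\it Proof.} We argue as in \cite[Lemma 2.3]{NPP}. For $m\geq q$, $1\leq l<m$
and any integer $J\geq0$, H\"older's inequality gives
\[
R_{n,l}\leq2J+1+(2n)^{1-l/m}\Big(\sum_{|j|>J}\rho(j)^m\Big)^{l/m}.
\]
So $R_{n,l}=o(n^{1-l/m})$, and $\varepsilon_{n,m,l}\to0$. With dominated
convergence for the first sum in (\ref{B}), we get $B_{n,N}\to0$ for each $N$.
Finally, $\tau_N\to0$ as $N\to\infty$. \qed

\begin{ex}\label{exa}\rm {\bf (Two Hermite components)}
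Let $d=1$, let the $X_k$ be independent, and take $f=H_1+H_2$. With $N=2$, parts
(1) and (2) of Theorem \ref{mainth} give the rate $n^{-1/2}$, whereas
$A_{4,n,2}$ is of order $n^{-1/4}$. The rate $n^{-1/2}$ is exact. Indeed, $f(X_1)$
has variance $3$ and third moment $14$, and expanding its characteristic function
yields
\[
\E[\sin S_n]-\E[\sin S]=-\tfrac73\,e^{-3/2}\,n^{-1/2}+O(n^{-1}).
\]
\end{ex}

\begin{rem}\label{misprints}\rm
In the version of \cite{NPP} dated June 3, 2010, parts (2) and (3) of Theorem 2.2
contain two misprints. In both cases the printed statement is false, and the
corrected one is what the argument in \cite{NPP} yields.

First, $A_{2,n}$ is printed outside the infimum, instead of $A_{2,N}$ inside it.
In Example \ref{exa} one has $A_{2,n}=0$ for $n\geq2$, and the choice $N=1$ would
then give the impossible rate $O(n^{-1})$.

Second, the prefactor in part (3) is printed as $\sqrt2/\sigma$ instead of
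$\sqrt{2/\sigma}$. Replacing $f$ by $\lambda f$ would multiply that bound by
$\lambda^{-1/2}$ and leave the Kolmogorov distance unchanged. Letting
$\lambda\to\infty$ would force $S_n$ to be exactly Gaussian.
\end{rem}

\section{Toolbox}\label{tools}

\subsection{Polynomials of a Gaussian vector}

Let $G$ be a standard Gaussian vector in $\R^M$. We identify a function $P$ on
$\R^M$ with the random variable $P(G)$, and write $\|P\|=\E[P^2]^{1/2}$. The
symmetric tensor of all $l$th partial derivatives of $P$ is denoted by
$\nabla^lP$. Tensors carry the Euclidean scalar product $\langle\cdot,\cdot\rangle$
and norm $|\cdot|$. We set $(m)_l=m(m-1)\cdots(m-l+1)$, with $(m)_0=1$.

Let $\HH_m$ be the space of polynomials satisfying
\begin{equation}\label{eigen}
\langle x,\nabla P\rangle-\Delta P=mP.
\end{equation}
Products of Hermite polynomials of total degree $m$ solve (\ref{eigen}), and
such products, over all $m$, form a basis of the polynomials. Hence those of
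degree $m$ span $\HH_m$, and every polynomial $W$ is a finite sum $\sum_jW_j$
with $W_j\in\HH_j$. Differentiating (\ref{eigen}) shows that the entries of
$\nabla^lP$ lie in $\HH_{m-l}$ when $P\in\HH_m$ and $l\leq m$. They are constant
for $l=m$, and vanish for $l>m$.

For $P\in\HH_m$, integration by parts against the Gaussian density gives
$\E\langle\nabla P,\nabla\Phi\rangle=m\,\E[P\Phi]$. By symmetry of the left-hand
side, the spaces $\HH_m$ are mutually orthogonal. By iteration,
\begin{equation}\label{ibp}
\E\langle\nabla^lP,\nabla^l\Phi\rangle=(m)_l\,\E[P\Phi],\qquad
P\in\HH_m,\quad 0\leq l\leq m,
\end{equation}
for every $\Phi$ of class $C^l$ whose derivatives up to order $l$ grow at most
polynomially.

In the rest of this section we fix $F=\sum_{m=q}^NF_m$, with $F_m\in\HH_m$ and
$q\geq1$, and put
\begin{equation}\label{T}
T=\sum_{m=q}^N\frac1m\langle\nabla F,\nabla F_m\rangle.
\end{equation}
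Taking $l=1$, $P=F_m$ and $\Phi=\varphi(F)$ in (\ref{ibp}), and summing over $m$,
we find
\begin{equation}\label{kernel}
\E[F\varphi(F)]=\E[T\varphi'(F)]
\end{equation}
for all $\varphi\in C^1(\R)$ with bounded derivative. In particular,
$\E[T]=\|F\|^2$.

\subsection{Assessing the variance through operator norms}

\begin{lem}\label{key}
Suppose that, for $q\leq m\leq N$ and $1\leq l\leq m-1$,
\begin{equation}\label{op}
|\langle\nabla^mF_m,a\otimes b\rangle|\leq\sqrt{m!}\;\eta_{m,l}\,|a|\,|b|
\quad\text{for all }a\in(\R^M)^{\otimes l},\ b\in(\R^M)^{\otimes(m-l)}.
\end{equation}
Then
\[
\sqrt{\Var[T]}\leq\sum_{m=q}^N\Big(\|F_m\|^2+4\sum_{q\leq p<m}\|F_p\|^2\Big)^{1/2}
\sum_{l=1}^{m-1}c_{m,l}\,\eta_{m,l}.
\]
\end{lem}
{\it Proof.} Let $W=T-\E[T]$. Grouping the terms of (\ref{T}) by their higher
order gives
\begin{equation}\label{group}
\|W\|^2=\E[WT]=\sum_{q\leq p\leq m\leq N}\frac{w_{p,m}}p\,
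\E\big[W\langle\nabla F_p,\nabla F_m\rangle\big],
\end{equation}
where $w_{m,m}=1$, and $w_{p,m}=1+p/m\leq2$ for $p<m$.

Fix $p\leq m$. Apply (\ref{ibp}) with $m-1$ derivatives to
$\partial_iF_m\in\HH_{m-1}$ and $\Phi=W\partial_iF_p$, and sum over $i$. Since
$\nabla^mF_m$ is symmetric, the Leibniz rule yields
\begin{equation}\label{leib}
(m-1)!\;\E\big[W\langle\nabla F_p,\nabla F_m\rangle\big]
=\sum_{l=1}^m\binom{m-1}{l-1}
\E\big\langle\nabla^mF_m,\nabla^lF_p\otimes\nabla^{m-l}W\big\rangle.
\end{equation}
The terms with $l>p$ vanish. So does the term $l=m$, because $\nabla^mF_m$ and
$\nabla^mF_p$ are constant and $W$ is centered.

Let $l\leq\min(p,m-1)$. The entries of $\nabla^lF_p$ lie in $\HH_{p-l}$, so by
orthogonality only the component $W_j$ with $j=p+m-2l$ contributes to the $l$th
term. By (\ref{op}), the Cauchy-Schwarz inequality, and (\ref{ibp}) with
$\Phi=P$, the $l$th expectation in (\ref{leib}) has modulus at most
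\[
\sqrt{m!}\;\eta_{m,l}\,\E\big[|\nabla^lF_p|\,|\nabla^{m-l}W_j|\big]
\leq\sqrt{m!}\;\eta_{m,l}\sqrt{(p)_l\,(j)_{m-l}}\;\|F_p\|\,\|W_j\|.
\]
The factors of $(p)_l$ and $(j)_{m-l}$ do not decrease when $p$ is replaced by
$m$. The ratio of old to new value is $p/m$ for the first factor of $(p)_l$, and
$(p-l+1)/(m-l+1)\leq p/m$ for the last factor of $(j)_{m-l}$. Hence
\[
(p)_l\,(j)_{m-l}\leq\frac{p^2}{m^2}\,(m)_l\,(2m-2l)_{m-l}
=\frac{p^2}{m^2}\,m!\binom{2m-2l}{m-l}.
\]
Inserting this in (\ref{leib}), we obtain
\[
\frac1p\big|\E\big[W\langle\nabla F_p,\nabla F_m\rangle\big]\big|
\leq\sum_{l=1}^{\min(p,m-1)}c_{m,l}\,\eta_{m,l}\,\|F_p\|\,\|W_{p+m-2l}\|.
\]
For fixed $m$ and $l$, different values of $p$ involve different components of
$W$. Therefore
\[
\sum_pw_{p,m}\|F_p\|\,\|W_{p+m-2l}\|
\leq\Big(\|F_m\|^2+4\sum_{q\leq p<m}\|F_p\|^2\Big)^{1/2}\|W\|.
\]
Substitute in (\ref{group}) and divide by $\|W\|$; if $W=0$ there is nothing to
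prove. \qed

\subsection{Estimates via interpolation}

The next lemma is known (see \cite{NP1} and \cite[Theorem 3.2]{NPP}). A single
interpolation gives both of its parts.

\begin{lem}\label{interp}
Let $S\sim N(0,\sigma^2)$. Then
$|\E[h(F)]-\E[h(S)]|\leq\kappa\,\E|\sigma^2-T|$, where one can take
$\kappa=\frac12\|h''\|_\infty$ if $h\in C^2(\R)$ and $h''$ is bounded, and
$\kappa=\|h'\|_\infty/\sigma$ if $h$ is Lipschitz and $\sigma>0$.
\end{lem}
{\it Proof.} Take $S$ independent of $G$, and let $Y_t=\sqrt{1-t}\,F+\sqrt t\,S$.
Suppose that $h\in C^2(\R)$ and $h''$ is bounded. By (\ref{kernel}) and
$\E[S\varphi(S)]=\sigma^2\E[\varphi'(S)]$, for $0<t<1$,
\[
\frac d{dt}\E[h(Y_t)]
=\E\Big[h'(Y_t)\Big(\frac S{2\sqrt t}-\frac F{2\sqrt{1-t}}\Big)\Big]
=\frac12\,\E\big[(\sigma^2-T)\,h''(Y_t)\big].
\]
Integrating in $t$ proves the first claim. If $h$ is also Lipschitz, then
\[
\big|\E[h''(Y_t)\mid G]\big|=\frac{|\E[Sh'(Y_t)\mid G]|}{\sigma^2\sqrt t}
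\leq\frac{\|h'\|_\infty}{\sigma\sqrt t},
\]
and $\int_0^1dt/(2\sqrt t)=1$ gives the second claim. It extends to every
Lipschitz $h$ by mollification, which approximates $h$ uniformly and does not
increase the Lipschitz constant. \qed

\section{Proof of Theorem \ref{mainth}}\label{proofs}

\subsection{Preparation}

Fix $n$. Only the law of $(X_1,\ldots,X_n)$ matters, so we may assume that
$X_k=U_kG$, where $G$ is standard Gaussian in $\R^M$, $M=nd$, and the $U_k$ are
$d\times M$ matrices with $U_kU_{k'}^\top=r(k'-k)$. Since $U_kU_k^\top=I_d$, the
chain rule shows that $f_m\circ U_k$ solves (\ref{eigen}). Thus
\[
F_m:=\frac1{\sqrt n}\sum_{k=1}^nf_m(X_k)\in\HH_m,
\]
and $S_n=\sum_{m\geq q}F_m$ is an orthogonal series in $L^2$.

Let $u_m=\nabla^mf_m$, a constant tensor in $(\R^d)^{\otimes m}$. Then
$\nabla^m(f_m\circ U_k)=(U_k^\top)^{\otimes m}u_m$. Formula (\ref{ibp}) with
$l=m$ gives $|u_m|^2=m!\,V_m$ and
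\[
C_m(j):=\E[f_m(X_1)f_m(X_{1+j})]=\frac1{m!}\langle u_m,r(j)^{\otimes m}u_m\rangle.
\]
As $n$ is arbitrary, this holds for all $j\in\Z$. The operator norm of
$r(j)^{\otimes m}$ is $\rho(j)^m$, so
\begin{equation}\label{cov}
|C_m(j)|\leq V_m\,\rho(j)^q,\qquad m\geq q.
\end{equation}
Now $\|F_m\|^2=\sum_j(1-|j|/n)_+C_m(j)$. By (\ref{cov}), this lies in $[0,RV_m]$
and tends to $\sigma_m^2$ as $n\to\infty$. Also
$\sigma^2=\sum_j\sum_mC_m(j)$ converges absolutely. This proves the first
sentence of the theorem, as well as
\begin{equation}\label{var}
\|F_m\|^2\leq RV_m,\qquad
\big|\sigma^2-\|S_n\|^2\big|\leq V\sum_{j\in\Z}\rho(j)^q\min\Big(1,\frac{|j|}n\Big).
\end{equation}

\begin{lem}\label{flat}
Condition (\ref{op}) holds with $\eta_{m,l}=\sqrt{V_m}\;\varepsilon_{n,m,l}$.
\end{lem}
{\it Proof.} For $a\in(\R^M)^{\otimes l}$, put $y_k=U_k^{\otimes l}a$ and
$v=\sum_{k=1}^n(U_k^\top)^{\otimes l}y_k$. Then
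$\sum_k|y_k|^2=\langle a,v\rangle\leq|a|\,|v|$, while
\[
|v|^2=\sum_{k,k'}\langle y_k,r(k'-k)^{\otimes l}y_{k'}\rangle
\leq\sum_{k,k'}\rho(k'-k)^l\,\frac{|y_k|^2+|y_{k'}|^2}2
\leq R_{n,l}\sum_k|y_k|^2.
\]
Together these give the Bessel-type inequality
$\sum_k|U_k^{\otimes l}a|^2\leq R_{n,l}|a|^2$. Applying it to both $a$ and $b$,
after the Cauchy-Schwarz inequality in $k$, we get
\[
|\langle\nabla^mF_m,a\otimes b\rangle|
\leq\frac{|u_m|}{\sqrt n}\sum_{k=1}^n|U_k^{\otimes l}a|\,|U_k^{\otimes(m-l)}b|
\leq\sqrt{m!\,V_m}\;\varepsilon_{n,m,l}\,|a|\,|b|,
\]
as required. \qed

\subsection{Proof of Theorem \ref{mainth}-(1)}

Fix $N\geq q$, let $F=\sum_{m=q}^NF_m$, and define $T$ by (\ref{T}).

\smallskip\noindent{\bf (a)} {\it Truncation.} By (\ref{var}),
$\|F\|\leq\sqrt{RV}$ and $\|S_n-F\|\leq\tau_N\leq\sqrt{RV}$. Taylor's formula
gives
\[
|h(S_n)-h(F)-h'(0)(S_n-F)|
\leq\|h''\|_\infty\Big(|F|\,|S_n-F|+\frac12|S_n-F|^2\Big).
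\]
Since $S_n-F$ is centered,
\begin{equation}\label{trunc}
|\E[h(S_n)]-\E[h(F)]|\leq\|h''\|_\infty\Big(\sqrt{RV}\,\tau_N+\frac12\tau_N^2\Big).
\end{equation}

\noindent{\bf (b)} {\it Concentration of $T$.} By (\ref{var}),
\[
V_m\Big(\|F_m\|^2+4\sum_{q\leq p<m}\|F_p\|^2\Big)\leq RV_m(4V-3V_m)\leq2RV^2.
\]
Lemmas \ref{key} and \ref{flat} therefore bound $\sqrt{\Var[T]}$ by the second
term of (\ref{B}). Since $\E[T]=\|F\|^2=\|S_n\|^2-\|S_n-F\|^2$, we deduce from
(\ref{var}) that
\begin{equation}\label{conc}
\E|\sigma^2-T|\leq\|S_n-F\|^2+\big|\sigma^2-\|S_n\|^2\big|+\sqrt{\Var[T]}
\leq\tau_N^2+B_{n,N}.
\end{equation}

\noindent{\bf (c)} {\it Conclusion.} Combining (\ref{trunc}), (\ref{conc}) and
Lemma \ref{interp},
\[
|\E[h(S_n)]-\E[h(S)]|
\leq\|h''\|_\infty\Big(\sqrt{RV}\,\tau_N+\tau_N^2+\frac12B_{n,N}\Big).
\]
It remains to use $\tau_N^2\leq\sqrt{RV}\,\tau_N$ and to optimize over $N$. \qed

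\subsection{Proof of Theorem \ref{mainth}-(2)}

For Lipschitz $h$, one has $|\E[h(S_n)]-\E[h(F)]|\leq\|h'\|_\infty\tau_N$. By
Lemma \ref{interp} and (\ref{conc}),
$|\E[h(F)]-\E[h(S)]|\leq\|h'\|_\infty(\tau_N^2+B_{n,N})/\sigma$. Add the two
bounds and optimize over $N$. \qed

\subsection{Proof of Theorem \ref{mainth}-(3)}

For $\delta>0$, let $h$ be equal to $1$ on $(-\infty,z]$, to $0$ on
$[z+\delta,\infty)$, and affine in between. Then
$h(\cdot+\delta)\leq{\bf 1}_{(-\infty,z]}\leq h$. Apply part (2) to these two
functions. As the density of $S$ is at most $1/\sigma$,
\[
|\PP(S_n\leq z)-\PP(S\leq z)|\leq\frac{D_n}\delta+\frac\delta\sigma.
\]
The infimum of the right-hand side over $\delta>0$ is $2\sqrt{D_n/\sigma}$. \qed

\begin{thebibliography}{99}\small

\bibitem{AR} M.A. Arcones (1994). Limit theorems for nonlinear functionals of a
stationary Gaussian sequence of vectors. {\it Ann. Probab.} {\bf 22}, 2242--2274.

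\bibitem{ACP} E. Azmoodeh, S. Campese and G. Poly (2014). Fourth moment theorems
for Markov diffusion generators. {\it J. Funct. Anal.} {\bf 266}, 2341--2359.

\bibitem{BS} J.-M. Bardet and D. Surgailis (2011). Moment bounds and central limit
theorems for Gaussian subordinated arrays. arXiv:1104.4732.

\bibitem{BM} P. Breuer and P. Major (1983). Central limit theorems for non-linear
functionals of Gaussian fields. {\it J. Multivariate Anal.} {\bf 13}, 425--441.

\bibitem{DP} C. D\"obler and G. Peccati (2018). Fourth moment theorems on the
Poisson space: analytic statements via product formulae. arXiv:1808.01836.

\bibitem{DZ} M.-C. D\"uker and P. Zoubouloglou (2024). Breuer-Major theorems for
Hilbert space-valued random variables. arXiv:2405.11452.

\bibitem{ES} K. Es-Sebaiy (2024). A quantitative CLT on a finite sum of Wiener
chaoses and applications to ratios of Gaussian functionals. arXiv:2412.16991.

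\bibitem{FT} T. Fissler and C. Th\"ale (2016). A new quantitative central limit
theorem on the Wiener space with applications to Gaussian processes.
arXiv:1610.01456.

\bibitem{KN} S. Kuzgun and D. Nualart (2019). Rate of convergence in the
Breuer-Major theorem via chaos expansions. arXiv:1905.04324.

\bibitem{La} R. Lata\l a (2006). Estimates of moments and tails of Gaussian
chaoses. {\it Ann. Probab.} {\bf 34}, 2315--2331.

\bibitem{Le} M. Ledoux (2012). Chaos of a Markov operator and the fourth moment
condition. {\it Ann. Probab.} {\bf 40}, 2439--2459.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati (2019). The Breuer-Major
theorem in total variation: improved rates under minimal regularity.
arXiv:1907.05230.

\bibitem{NP1} I. Nourdin and G. Peccati (2009). Stein's method on Wiener chaos.
{\it Probab. Theory Related Fields} {\bf 145}, 75--118.

\bibitem{NPbook} I. Nourdin and G. Peccati (2012). {\it Normal Approximations with
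Malliavin Calculus}. Cambridge University Press.

\bibitem{NPP} I. Nourdin, G. Peccati and M. Podolskij (2011). Quantitative
Breuer-Major theorems. {\it Stochastic Process. Appl.} {\bf 121}, 793--812.
Our references are to arXiv:1005.3107, version dated June 3, 2010.

\bibitem{NPY} I. Nourdin, G. Peccati and X. Yang (2019). Berry-Esseen bounds in
the Breuer-Major CLT and Gebelein's inequality. {\it Electron. Commun. Probab.}
{\bf 24}, paper no.~34.

\bibitem{Us} A.S. \"Ust\"unel (2014). A sophisticated proof of the multiplication
formula for multiple Wiener integrals. Preprint.

\end{thebibliography}
\end{document}
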